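\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\md}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Pe}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the small-noise front speed]{A short proof of the small-noise asymptotics for the speed of fronts with non-Lipschitz drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_{f,\e}$ be the front speed of the equation
\[
\p_t u=\p_x^2u+f(u)+\e\sqrt{u(1-u)}\,\dot W
\]
driven by space-time white noise. Barnes, Mytnik and Sun proved that $V_{f,\e}$ has order $\e^{-2\frac{1-p}{1+p}}$ as $\e\downarrow0$ when $f\geq 0$ has order $z^p$ near zero, with $p\in[1/2,1)$. We give a short proof of both of their bounds under the same hypotheses. The lower bound comes from It\^o's formula for a corrected version of the mass ahead of a point. The upper bound comes from It\^o's formula for the square root of a local average of the solution. The proof uses no coupling, comparison principle, duality or change of measure, and no earlier estimate of a front speed.
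\end{abstract}
\maketitle

\section{Introduction}\label{sec:I}

\subsection{Background and motivation}
The equation $\p_tu=\p_x^2u+f(u)$ has served as a model of invasion since the work of Fisher \cite{Fisher} and of Kolmogorov, Petrovsky and Piskunov \cite{KPP}. For a smooth concave $f\geq0$ vanishing at $0$ and $1$, the front emerging from a step moves at speed $2\sqrt{f'(0)}$. If instead $f(z)$ behaves like $z^p$ with $p<1$, there is no finite speed; see \cite{AE}.

Random sampling in a finite population leads to the equation
\begin{equation}\label{eq:spde}
\p_t u=\p_x^2u+f(u)+\e\sqrt{u(1-u)}\,\dot W,\qquad t\geq0,\ x\in\R,
\end{equation}
where $\e>0$ and $W$ is a space-time white noise. We always take a continuous initial value $u_0:\R\to[0,1]$ that equals $1$ near $-\infty$ and $0$ near $+\infty$, and we assume that
\begin{equation}\label{asp:0}
f\text{ is continuous on }[0,1]\quad\text{and}\quad\sup_{0<z<1}\frac{|f(z)|}{\sqrt{z(1-z)}}<\infty .
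\end{equation}
Mueller, Mytnik and Ryzhik \cite{MMR} showed that the noise then restores a finite speed: with $R(u_t):=\sup\{x:u_{t,x}\neq0\}$, there is a deterministic $V_{f,\e}\in\R$ such that
\begin{equation}\label{eq:speed}
\lim_{t\to\infty}R(u_t)/t=V_{f,\e}\quad\text{a.s.}
\end{equation}

For Lipschitz drifts of KPP type, the small-noise behavior of the speed was determined by Mueller, Mytnik and Quastel \cite{MMQ}, after earlier bounds by Conlon and Doering \cite{CD}. For drifts of order $z^p$ the speed diverges as $\e\downarrow0$, and the rate was found by Barnes, Mytnik and Sun \cite{BMS}. Later work on irregular drifts treats well-posedness \cite{BMS2,KT} and compact support \cite{MW}. As far as we know, \cite{BMS} contains the only proof of the rate.

In that proof, the lower bound is deduced from the main theorem of \cite{MMQ}, in a form that is uniform over noise coefficients. For the upper bound, the solution is split into a part killed on a moving line and a remainder. The two parts are controlled for a short time by a Girsanov transformation, log-Laplace equations and chaining estimates, and the construction is then restarted. The purpose of this paper is to replace both arguments by direct computations.

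\subsection{Main result}
We prove the following theorem, which is \cite[Theorem 1.1]{BMS}.

\begin{theorem}\label{thm:main}
Let $f$ satisfy \eqref{asp:0}.
\begin{itemize}
\item[(a)] If $f\geq0$ and $\liminf_{z\downarrow0}f(z)/z^{p_0}>0$ for some $p_0\in[1/2,1)$, then
\[
\liminf_{\e\downarrow0}\e^{2\frac{1-p_0}{1+p_0}}V_{f,\e}>0 .
\]
\item[(b)] If $\limsup_{z\downarrow0}f(z)/z^{p}<\infty$ for some $p\in[1/2,1)$, then
\[
\limsup_{\e\downarrow0}\e^{2\frac{1-p}{1+p}}V_{f,\e}<\infty .
\]
\end{itemize}
\end{theorem}

The proof gives two implications that hold for all $\e,k>0$:
\begin{align*}
f\geq0\ \text{ and }\ f(z)\geq k^2z\text{ for }z\leq 40\e^2/k
&\quad\Longrightarrow\quad V_{f,\e}\geq \pi k/8,\\
f(z)\leq k^2z+\e k^{3/2}\sqrt{z(1-z)}\text{ on }[0,1]
&\quad\Longrightarrow\quad V_{f,\e}\leq 1028\,k .
\end{align*}
The exponents $p_0$ and $p$ enter only through the choice of $k$.

\subsection{Proof strategy}
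After rescaling, the equation reads $\p_tv=\p_x^2v+g(v)+\sigma(v)\dot W$, and we must bound its speed by absolute constants.

For the lower bound we have $g\geq0$, $g(z)\geq z$ on $[0,2]$, and $\sigma(z)^2\leq z/20$. Let $M$ be the mass to the right of a point. If the reaction always increased $M$ at a rate of order $M\wedge1$ or more, it would dominate the It\^o correction for $(1+M)^{-2}$, and this would force a positive speed. Such a rate can fail when the mass sits in tall spikes, where $g$ may vanish. But spikes spread quickly, and we correct $M$ by a term that records this spreading. The corrected mass has the required growth in every configuration. The final use of the arithmetic--geometric mean inequality is the device behind the variational bounds of Benguria and Depassier \cite{BD} for deterministic fronts.

For the upper bound we have $g(z)\leq z+\sigma(z)$. Let $\bar v$ be a local average of $v$. In It\^o's formula for $\int e^{y/4}\sqrt{\bar v_{t,y}}\,\md y$, the non-Lipschitz part of the drift gives a term linear in $\sigma(v)/\bar v$, and the noise gives a negative term quadratic in the same ratio. Completing the square bounds the speed of the mass. Fractional moments are a familiar way to exploit noise. They have been applied to the total mass of linear systems \cite[Chapter IX]{Liggett} and of stochastic heat equations \cite{CCKK}, and they are summed over space in the study of directed polymers \cite{CV,Lacoin}.

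It remains to see that the support does not outrun the mass. Here we use a test function that blows up, in the tradition of Iscoe \cite{Iscoe}, and we stop before the solution leaves a neighborhood of zero, as in \cite[Proposition 3.2]{Tribe} and \cite[Section 2]{MMR}. The constants in this step may depend on $\e$ in any way, so a crude explicit test function suffices.

\subsection{Paper outline}
Section \ref{sec:P} lists the background facts that we use. Sections \ref{sec:L} and \ref{sec:U} reduce the two parts of Theorem \ref{thm:main} to three propositions, which are proved in Sections \ref{sec:low}--\ref{sec:edge}.

\section{Preliminary}\label{sec:P}

We write $\langle\varphi,\psi\rangle=\int\varphi\psi\,\md x$, and $X_t=X_{t,\cdot}$ for a random field $X$. Stochastic integrals are those of Walsh \cite{Walsh}, and filtrations satisfy the usual hypotheses. The \emph{drift} of a continuous semimartingale is the time derivative of its finite variation part. The following result is the one that defines $V_{f,\e}$.

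\begin{theorem}[{\cite[Theorem 1.1 and Section 2]{MMR}}]\label{thm:MMR}
Assume \eqref{asp:0} and let $\e>0$. Then \eqref{eq:spde} has a continuous $[0,1]$-valued mild solution starting from $u_0$, unique in law, and \eqref{eq:speed} holds. Almost surely, for every $T$ there is $N$ such that $u_{t,-x}=1$ and $u_{t,x}=0$ for all $t\leq T$ and $x\geq N$.
\end{theorem}

Given $k,h>0$, put
\begin{equation}\label{eq:scale}
v_{t,x}:=\frac{u_{t/k^2,\,x/k}}{h},\qquad g(z):=\frac{f(hz)}{hk^2},\qquad\sigma(z):=\Big(\frac{\e^2}{kh}\,z(1-hz)\Big)^{1/2},
\end{equation}
where $0\leq z\leq1/h$. A change of variables shows that $\p_tv=\p_x^2v+g(v)+\sigma(v)\dot W$ for a new white noise, again called $W$, and that
\begin{equation}\label{eq:vspeed}
\lim_{t\to\infty}R(v_t)/t=V_{f,\e}/k\quad\text{a.s.}
\end{equation}
The mild form of the equation is equivalent to the weak form \cite[Theorem 2.1]{Shiga}:
\begin{equation}\label{eq:weak}
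\md\langle v_t,\varphi_t\rangle=\big(\langle v_t,\p_t\varphi_t+\p_x^2\varphi_t\rangle+\langle g(v_t),\varphi_t\rangle\big)\md t+\int\varphi_{t,x}\,\sigma(v_{t,x})\,W(\md t\,\md x)
\end{equation}
for smooth $\varphi$ with compact support in $x$. Since $v$, $g$ and $\sigma$ are bounded, \eqref{eq:weak} extends to $\varphi$ that decay exponentially in $x$ together with their derivatives. By Theorem \ref{thm:MMR}, the stopping times
\[
\tau_N:=\inf\{t\geq0:\ v_{t,-x}\neq1/h\text{ or }v_{t,x}\neq0\text{ for some }x\geq N\}
\]
increase to infinity almost surely.

Throughout, $C$ denotes a finite constant that may change from line to line and may depend on $f,\e,k,h$ and $u_0$. We need two standard facts, and recall their proofs. For integers $n\geq2$ and $j$, let $B_{n,j}:=[n-1,n]\times[j-2,j+2]$.

\begin{lemma}[H\"older continuity]\label{lem:holder}
The $\frac15$-H\"older seminorm of $v$ on $B_{n,j}$ has expectation at most $C$, uniformly in $n$ and $j$.
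\end{lemma}

\begin{proof}
Write the mild form from time $n-2$, and recall that $v,g,\sigma$ are bounded. On $B_{n,j}$, the initial term and the drift term are $\frac12$-H\"older with a deterministic constant. The heat kernel $G$, set to zero at negative times, satisfies
\[
\int_0^\infty\!\!\int\big(G_{t-s}(x-y)-G_{t'-s}(x'-y)\big)^2\md y\,\md s\leq C\big(|t-t'|^{1/2}+|x-x'|\big);
\]
see \cite[Lemma 6.2]{Shiga}. By Burkholder's inequality, the increments of the stochastic term therefore have $L^q$ norm at most $C_q(|t-t'|^{1/4}+|x-x'|^{1/2})$ for every $q\geq2$. Now apply Kolmogorov's criterion with $q$ large.
\end{proof}

The second fact is a form of It\^o's formula for SPDEs (compare \cite{Krylov}). Let $X$, $b$ and $a$ be continuous adapted random fields, with $X,b$ real-valued and $a$ taking values in $L^2(\R)$. We write $\|\cdot\|$ for the norm of that space. We say that $X$ has \emph{source} $b$ and \emph{noise} $a$ if, for every $w\in\mathcal C_{\mathrm c}^\infty(\R)$,
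\begin{equation}\label{eq:source}
\md\langle X_t,w\rangle=\big(\langle X_t,w''\rangle+\langle b_t,w\rangle\big)\md t+\int\Big(\int w(y)\,a_{t,y}(z)\,\md y\Big)W(\md t\,\md z).
\end{equation}

\begin{lemma}[Chain rule]\label{lem:chain}
Suppose that $X\geq0$ has source $b$ and noise $a$, and that $\p_yX_{t,y}$ exists and is jointly continuous. If $\psi\in\mathcal C^2((-1,\infty))$, then $\psi(X)$ has noise $\psi'(X)a$ and source
\[
\psi'(X)\,b+\psi''(X)\big(\tfrac12\|a\|^2-(\p_yX)^2\big).
\]
\end{lemma}

\begin{proof}
Let a superscript $\delta$ denote convolution in $y$ with a smooth probability density supported in $[-\delta,\delta]$. By \eqref{eq:source}, $X^\delta_{\cdot,y}$ is a semimartingale with drift $\p_y^2X^\delta+b^\delta$ and stochastic integrand $a^\delta$. Apply It\^o's formula for each $y$, and use
\[
\psi'(X^\delta)\,\p_y^2X^\delta=\p_y^2[\psi(X^\delta)]-\psi''(X^\delta)(\p_yX^\delta)^2 .
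\]
Integrating against $w$ with the stochastic Fubini theorem gives the assertion for $(X^\delta,b^\delta,a^\delta)$. As $\delta\downarrow0$, the fields $X^\delta,\p_yX^\delta,b^\delta,a^\delta$ converge locally uniformly to $X,\p_yX,b,a$. Hence the Lebesgue integrals converge almost surely and the stochastic integrals converge in probability.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(\texorpdfstring{$\rm a$}{a})}\label{sec:L}

The next proposition is proved in Section \ref{sec:low}.

\begin{proposition}\label{prop:low}
Let $f\geq0$ satisfy \eqref{asp:0}, and let $\e,k>0$. If $f(z)\geq k^2z$ for all $z\in[0,1]$ with $z\leq40\e^2/k$, then $V_{f,\e}\geq\pi k/8$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Choose $K,\delta>0$ such that $f(z)\geq Kz^{p_0}$ on $[0,\delta]$. Define $k$ and $z_*$ by
\[
k^{1+p_0}=K(40\e^2)^{p_0-1},\qquad z_*=40\e^2/k .
\]
Then $Kz_*^{p_0-1}=k^2$, and $z_*\leq\delta$ for small $\e$. For such $\e$ we have $f(z)\geq Kz_*^{p_0-1}z=k^2z$ on $[0,z_*]$, so $V_{f,\e}\geq\pi k/8$. Finally, $k$ is a fixed positive multiple of $\e^{-2\frac{1-p_0}{1+p_0}}$.
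\end{proof}

\section{Proof of Theorem \ref{thm:main}(\texorpdfstring{$\rm b$}{b})}\label{sec:U}

Suppose that $f$ satisfies \eqref{asp:0} and that $\e,k>0$ are such that
\begin{equation}\label{asp:up}
f(z)\leq k^2z+\e k^{3/2}\sqrt{z(1-z)},\qquad z\in[0,1].
\end{equation}
Take $h=1$ in \eqref{eq:scale}. Then $0\leq v\leq1$, and \eqref{asp:up} becomes
\begin{equation}\label{eq:gsigma}
g(z)\leq z+\sigma(z).
\end{equation}
In this setting we have two estimates, proved in Sections \ref{sec:mass} and \ref{sec:edge}. The first bounds the speed of the mass. The second says that the solution is likely to vanish where its mean is small.

\begin{proposition}\label{prop:mass}
For all $t\geq0$, we have $\ex\int e^{x/4}v_{t,x}\,\md x\leq Ce^{257t}$.
\end{proposition}

\begin{proposition}\label{prop:edge}
For all integers $n\geq2$ and $j$,
\[
\Pe\big(v_n\not\equiv0\text{ on }[j-1,j+1]\big)\leq C\Big(\ex\iint_{B_{n,j}}v_{t,x}\,\md t\,\md x\Big)^{1/44}.
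\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
\emph{Step 1.} We show that \eqref{asp:up} implies $V_{f,\e}\leq1028\,k$. If $c>1028=4\cdot257$, the two propositions give
\[
\Pe\big(R(v_n)>cn\big)\leq C\sum_{j\geq cn}e^{(257n-j/4)/44}\xrightarrow[n\to\infty]{}0 .
\]
Thus $V_{f,\e}/k\leq c$ by \eqref{eq:vspeed}.

\emph{Final step.} By hypothesis, there is $K>0$ such that $f(z)\leq Kz^p$ on $[0,1]$. Define $k$ by $k^{1+p}\e^{2-2p}=K$. For small $\e$ we have $k^2\geq\e k^{3/2}$. Since $z+\sqrt{z(1-z)}\geq\sqrt z$, the right side of \eqref{asp:up} is then at least
\[
\max\{k^2z,\ \e k^{3/2}\sqrt z\}\geq(k^2z)^{2p-1}\big(\e k^{3/2}\sqrt z\big)^{2-2p}=Kz^p .
\]
So \eqref{asp:up} holds, and $V_{f,\e}\leq1028\,K^{\frac1{1+p}}\e^{-2\frac{1-p}{1+p}}$ by Step 1.
\end{proof}

\section{Proof of Proposition \ref{prop:low}}\label{sec:low}

Take $h=20\e^2/k$ in \eqref{eq:scale}. Then
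\begin{equation}\label{eq:low}
g\geq0,\qquad g(z)\geq z\ \text{ for }z\leq2,\qquad\sigma(z)^2\leq z/20 .
\end{equation}
For continuous $\varphi$ vanishing near $+\infty$, write
\[
I\varphi(y):=\int_y^\infty\varphi(x)\,\md x,\qquad J\varphi(y):=\int_y^\infty e^{y-x}\varphi(x)\,\md x .
\]
By Fubini's theorem $IJ=I-J$, so $IJ\varphi\leq I\varphi$ when $\varphi\geq0$. Define $\chi$ by $\chi(0)=\chi'(0)=0$ and $\chi''(r)=(1-r)^+$. On $[0,\infty)$, the function $\chi''$ is non-increasing with values in $[0,1]$, and
\begin{equation}\label{eq:chi}
\tfrac12(r\wedge1)\leq\chi'(r)\leq\tfrac12 .
\end{equation}
We work with the three fields
\[
M:=Iv,\qquad m:=Jv,\qquad H:=M-I[\chi(m)],
\]
of which $H$ is the corrected mass. All three have jointly continuous space derivatives, and $\p_yM=-v$, $\p_ym=m-v$. Since $0\leq\chi(m)\leq m/2$ and $Im\leq M$,
\begin{equation}\label{eq:HM}
0\leq m\leq M,\qquad M/2\leq H\leq M .
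\end{equation}

\begin{lemma}\label{lem:H}
The field $H$ has a source $b$ and a noise $a$ satisfying
\[
b\geq\frac{19}{80}\,\frac{H}{1+H},\qquad\|a\|^2\leq\frac H{10}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We compute $b$ and $a$. The operators $I$ and $J$ are convolutions, so they commute with $\p_y^2$. We apply them to an equation by replacing the test function $w$ with $\int_{-\infty}^xw(y)\,\md y$ or $\int_{-\infty}^xe^{y-x}w(y)\,\md y$. These functions vanish near $-\infty$. They may be cut off on the right, because all the fields involved vanish on $[N,\infty)$ before time $\tau_N$.

In this way \eqref{eq:weak} shows that $M$ has source $I[g(v)]$ and noise $\one_{z>y}\,\sigma(v_{t,z})$, and that $m$ has source $J[g(v)]$ and noise
\[
\tilde a_{t,y}(z):=\one_{z>y}\,e^{y-z}\sigma(v_{t,z}).
\]
Apply Lemma \ref{lem:chain} to $\chi(m)$, and then apply $I$. We obtain
\begin{align*}
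b&=I\Big[g(v)-\chi'(m)J[g(v)]+\chi''(m)\big((v-m)^2-\tfrac12\|\tilde a\|^2\big)\Big],\\
a_{t,y}(z)&=\one_{z>y}\,\sigma(v_{t,z})\Big(1-\int_y^z\chi'(m_{t,x})\,e^{x-z}\,\md x\Big).
\end{align*}
The last bracket lies in $[\frac12,1]$. Hence $\|a\|^2\leq M/20\leq H/10$.

\emph{Step 2.} By \eqref{eq:chi}, $I\big[\chi'(m)J[g(v)]\big]\leq\frac12I[g(v)]$. Also $\|\tilde a\|^2\leq m/20$ and $g(v)\geq\chi''(m)g(v)$. Therefore
\[
b\geq I\Big[\chi''(m)\Big(\tfrac12g(v)+(v-m)^2-\tfrac1{40}m\Big)\Big].
\]
Only points with $m<1$ contribute. At such a point, either $v\leq2$ and $g(v)\geq v$, or $v>2$ and $(v-m)^2\geq(v-1)^2\geq v/2$. It follows that
\[
b\geq I\Big[\chi''(m)\Big(\tfrac12v-\tfrac1{40}m\Big)\Big]=\tfrac{19}{40}\,I[\chi''(m)\,v]+\tfrac1{40}\,I[\chi''(m)(v-m)].
\]

\emph{Final step.} Since $v-m=-\p_ym$, we have $I[\chi''(m)(v-m)]=\chi'(m)\geq0$. Since $m\leq M$ and $v=-\p_yM$, we have
\[
I[\chi''(m)\,v]\geq I[\chi''(M)\,v]=\chi'(M)\geq\tfrac12(M\wedge1)\geq\frac{H}{2(1+H)}.\qedhere
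\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
\emph{Step 1.} Let $Y:=(1+H)^{-2}\in(0,1]$. By Lemmas \ref{lem:chain} and \ref{lem:H}, the source of $Y$ is
\[
-\frac{2b}{(1+H)^3}+\frac{3\|a\|^2-6(\p_yH)^2}{(1+H)^4}\leq-\frac{\frac7{40}H+6(\p_yH)^2}{(1+H)^4}\leq-D,
\qquad D:=\frac{2\sqrt H\,|\p_yH|}{(1+H)^4},
\]
where the last inequality uses $\frac7{40}\cdot6\geq1$. By \eqref{eq:HM}, $H_{t,y}$ vanishes for $y\geq R(v_t)$ and grows linearly as $y\to-\infty$. Thus $Y_0$ is integrable near $-\infty$, and for every $t$,
\begin{equation}\label{eq:D}
\int_{-\infty}^{R(v_t)}D_{t,y}\,\md y\geq\int_0^\infty\frac{2\sqrt r}{(1+r)^4}\,\md r=\frac\pi8 .
\end{equation}

\emph{Step 2.} Fix $c>\max\{V_{f,\e}/k,0\}$. For $T,n\geq1$, choose a smooth $w:\R\to[0,1]$ that equals $1$ on $[-n,cT]$, vanishes outside $[-n-\sqrt T,cT+\sqrt T]$, and has $\int|w''|\leq C/\sqrt T$. Then
\[
\langle Y_0,w\rangle+\int_0^T|\langle Y_t,w''\rangle|\,\md t\leq cT+C\sqrt T .
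\]
By Step 1 and $Y\geq 0$, the stochastic integral in \eqref{eq:source} for $Y$, taken up to a time $t\leq T$, is at least
\[
\int_0^t\langle D_s,w\rangle\,\md s-cT-C\sqrt T .
\]
It is a local martingale bounded from below, so its mean at time $T$ is at most zero. Letting $n\to\infty$, we get
\[
\ex\int_0^T\!\!\int_{-\infty}^{cT}D_{t,y}\,\md y\,\md t\leq cT+C\sqrt T .
\]

\emph{Final step.} Together with \eqref{eq:D}, this gives
\[
\frac\pi8\,\Pe\Big(\sup_{t\leq T}R(v_t)\leq cT\Big)\leq c+\frac C{\sqrt T}.
\]
The probability tends to $1$ as $T\to\infty$, by \eqref{eq:vspeed} and the local boundedness of $R(v_t)$. Hence every $c>\max\{V_{f,\e}/k,0\}$ is at least $\pi/8$, and so $V_{f,\e}/k\geq\pi/8$.
\end{proof}

\section{Proof of Proposition \ref{prop:mass}}\label{sec:mass}

We return to the setting of Section \ref{sec:U}. The kernel $\phi(x):=1/\cosh x$ satisfies
\[
e^{-|x|}\leq\phi(x)\leq2e^{-|x|},\qquad|\phi'|\leq\phi,\qquad\phi''\leq\phi,\qquad\int\phi=\pi .
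\]
Define
\[
\bar v_{t,y}:=\int\phi(x-y)\,v_{t,x}\,\md x\in(0,\pi],\qquad Z_t:=\int e^{y/4}\,\bar v_{t,y}^{1/2}\,\md y .
\]
From $|\p_y\bar v|\leq\bar v$ we get
\begin{equation}\label{eq:harnack}
e^{-|x-y|}\leq\bar v_{t,y}/\bar v_{t,x}\leq e^{|x-y|}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
\emph{Step 1.} Fix $y$. By \eqref{eq:weak} and \eqref{eq:gsigma}, the drift of $\bar v_{t,y}$ is at most $2\bar v_{t,y}+\int\phi(x-y)\sigma(v_{t,x})\,\md x$. By It\^o's formula, the drift of $\bar v_{t,y}^{1/2}$ is at most
\[
A_{t,y}:=\bar v_{t,y}^{1/2}+\int\frac{\phi(x-y)\,\sigma(v_{t,x})}{2\,\bar v_{t,y}^{1/2}}\,\md x-\int\frac{\phi(x-y)^2\,\sigma(v_{t,x})^2}{8\,\bar v_{t,y}^{3/2}}\,\md x .
\]
Let $N$ be large and $t\leq\tau_N$. Then $\sigma(v_t)$ vanishes outside $[-N,N]$, and $\bar v_{t,y}$ lies between two deterministic positive multiples of $1\wedge e^{-y}$. So each of the three terms of $A_{t,y}$ is bounded in absolute value by $C_N(1\wedge e^{-y/2})$. In particular $Z_{t\wedge\tau_N}$ is bounded, the martingale part of $\bar v_{t\wedge\tau_N,y}^{1/2}$ is a true martingale, and Fubini's theorem gives
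\begin{equation}\label{eq:Z}
\ex Z_{t\wedge\tau_N}\leq Z_0+\ex\int_0^{t\wedge\tau_N}\!\!\int e^{y/4}A_{s,y}\,\md y\,\md s .
\end{equation}

\emph{Step 2.} We integrate in $y$ before integrating in $x$. By \eqref{eq:harnack} and the bounds on $\phi$,
\begin{align*}
\int e^{y/4}\,\frac{\phi(x-y)}{2\,\bar v_{t,y}^{1/2}}\,\md y&\leq\frac{e^{x/4}}{\bar v_{t,x}^{1/2}}\int e^{-|r|/4}\,\md r=\frac{8\,e^{x/4}}{\bar v_{t,x}^{1/2}},\\
\int e^{y/4}\,\frac{\phi(x-y)^2}{8\,\bar v_{t,y}^{3/2}}\,\md y&\geq\frac{e^{x/4}}{8\,\bar v_{t,x}^{3/2}}\int e^{-4|r|}\,\md r=\frac{e^{x/4}}{16\,\bar v_{t,x}^{3/2}}.
\end{align*}
Put $\theta_{t,x}:=\sigma(v_{t,x})/\bar v_{t,x}$. Since $8\theta-\theta^2/16\leq256$ for every real $\theta$,
\[
\int e^{y/4}A_{t,y}\,\md y\leq\int e^{x/4}\,\bar v_{t,x}^{1/2}\Big(1+8\theta_{t,x}-\frac{\theta_{t,x}^2}{16}\Big)\md x\leq257\,Z_t .
\]

\emph{Final step.} Insert this in \eqref{eq:Z}. Gronwall's lemma, followed by Fatou's lemma as $N\to\infty$, gives $\ex Z_t\leq Z_0e^{257t}$. As $\phi$ is even, $\int e^{r/4}\phi(r)\,\md r\geq\pi$. Using also $\bar v\leq\pi$, we conclude from
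\[
\pi\int e^{x/4}v_{t,x}\,\md x\leq\int e^{y/4}\,\bar v_{t,y}\,\md y\leq\sqrt\pi\,Z_t .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:edge}}\label{sec:edge}

Shift time and space so that $B_{n,j}$ becomes $B:=[0,1]\times[-2,2]$. Let $S:=\sup_Bv$, and let $E$ be the event that $v_1\not\equiv0$ on $[-1,1]$. No constant below depends on $n$, $j$ or $\eta$.

\begin{lemma}\label{lem:ext}
For $0<\eta\leq1/2$, we have $\Pe(E\cap\{S<\eta\})\leq C\sqrt\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix a smooth $\zeta:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
\[
\varphi_{t,x}:=\big(1-t\zeta(x)\big)^{-3}-1,\qquad 0\leq t<1 .
\]
This function is non-negative, and it vanishes if $t=0$ or $|x|\geq2$. Let $\kappa:=\e^2/(16k)$, so that $\kappa z\leq\sigma(z)^2/8$ for $z\leq1/2$. Differentiating, and using $5/3<2$, we find
\begin{equation}\label{eq:test}
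\p_t\varphi+\p_x^2\varphi+\varphi\leq C(1-t\zeta)^{-5}=C(1+\varphi)^{5/3}\leq\kappa\varphi^2+C .
\end{equation}

\emph{Step 2.} Let $X_t:=\eta+\langle v_t,\varphi_t\rangle$. Its quadratic variation grows at rate $Q_t:=\langle\sigma(v_t)^2,\varphi_t^2\rangle$. Let $\tau$ be the first $t<1$ at which $X_t\geq1$ or $\sup_{|x|\leq2}v_{t,x}\geq\eta$, with $\tau=1$ if there is none. By \eqref{eq:weak}, \eqref{eq:gsigma}, \eqref{eq:test} and the Cauchy--Schwarz inequality on $[-2,2]$, the drift of $X$ before $\tau$ is at most
\[
\langle v,\p_t\varphi+\p_x^2\varphi+\varphi\rangle+\langle\sigma(v),\varphi\rangle\leq\tfrac18Q+C\eta+2\sqrt Q .
\]
Before $\tau$ we also have $\eta\leq X\leq1$. So the drift of $\sqrt X$ is at most
\[
\frac{\frac18Q+C\eta+2\sqrt Q}{2\sqrt X}-\frac Q{8X^{3/2}}\leq\sqrt X\Big(C+\frac{\sqrt Q}X-\frac Q{16X^2}\Big)\leq(C+4)\sqrt X .
\]
Since $X_0=\eta$, Gronwall's lemma gives $\ex\sqrt{X_{t\wedge\tau}}\leq C\sqrt\eta$ for all $t<1$.

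\emph{Final step.} On $E$ we have $X_t\to\infty$ as $t\uparrow1$, because $v$ is continuous and $\varphi_t=(1-t)^{-3}-1$ on $[-1,1]$. Hence $\tau<1$ and $X_\tau=1$ on $E\cap\{S<\eta\}$. Let $t\uparrow1$ in Step 2 and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
Let $\delta:=\frac14\ex\iint_Bv\leq1$. If $\delta=0$, then $\Pe(E)=0$ by continuity, so assume $\delta>0$. For $0<r\leq1$, every point of $B$ lies in a square of side $r$ contained in $B$. Comparing $v$ at that point with its average over the square, we obtain from Lemma \ref{lem:holder} that
\[
\ex S\leq4\delta r^{-2}+Cr^{1/5}.
\]
The choice $r=\delta^{5/11}$ gives $\ex S\leq C\delta^{1/11}$. With $\eta=\frac12\delta^{1/22}$, Lemma \ref{lem:ext} and Markov's inequality now yield
\[
\Pe(E)\leq C\sqrt\eta+\ex S/\eta\leq C\delta^{1/44}.\qedhere
\]
\end{proof}

\end{document}
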